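# A short proof that approximate tightness is asymptotic tightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuzaid proved that three properties of a sequence of probability measures on an arbitrary metric space are equivalent: asymptotic tightness, approximate tightness, and precompactness with a tight set of limit points. We give a self-contained proof of about one page. It uses Lebesgue measure, the Borel–Cantelli lemma and the portmanteau theorem, and assumes no form of Prokhorov's theorem. We also show directly that approximate tightness implies asymptotic tightness, which answers a question of Abuzaid. As an application, we give a short proof of his precompactness criterion for random curves and remove its hypothesis of local path-connectedness.

## 1. Introduction

Let $(X,d)$ be a metric space, not assumed complete or separable. Let $M_1(X)$ be the space of Borel probability measures on $X$ with the weak topology. Write $A^\delta=\{x: d(x,A)\le\delta\}$. A set of measures is *tight* if for every $\varepsilon>0$ some compact set has mass at least $1-\varepsilon$ under all of them. A sequence $(\mu_n)$ in $M_1(X)$ is

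- *asymptotically tight* if for every $\varepsilon>0$ there is a compact $K$ such that $\liminf_n\mu_n(G)\ge1-\varepsilon$ for every open $G\supset K$;
- *approximately tight* if for every $\varepsilon>0$ there is a complete subspace $C\subset X$ such that, for every $\delta>0$, some compact $K\subset C$ satisfies $\liminf_n\mu_n(K^\delta)\ge1-\varepsilon$;
- *precompact* if every subsequence has a weakly convergent subsequence.

Approximate tightness was introduced in [1] with open neighbourhoods, which makes no difference because $\delta$ is arbitrary. One may also read "precompact" as "having compact closure"; the remark in Section 2 covers that reading.

**Theorem 1** (Abuzaid [1, Theorem 1.2]). *Let $(\mu_n)$ be a sequence in $M_1(X)$, and let $\mathcal L=\bigcap_n\overline{\{\mu_k:k\ge n\}}$ be its set of cluster points. The following are equivalent.*

*(i) $(\mu_n)$ is asymptotically tight.*

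*(ii) $(\mu_n)$ is approximately tight.*

*(iii) $(\mu_n)$ is precompact and $\mathcal L$ is tight.*

### Previous work

That (i) implies precompactness is the theorem of Prokhorov [9] and Le Cam [8]. Textbook proofs use outer measures or an integral representation theorem. Chin [4] gave a short proof for tight sequences on separable spaces, using an embedding in $\mathbb R^{\mathbb N}$, the finite-dimensional case, and Kolmogorov's extension theorem. For complete separable $X$, Theorem 1 is classical [6, Chapter 3, Theorem 2.2].

The only proof of the general statement that I know is in [1]. It has three main parts.

- A subsequence of the $\mu_n$ is realized by "consistently coupled" random variables, which are shown to converge almost surely.
- An appendix, based on Carathéodory's extension theorem, shows that conditioning on a closed separable set preserves precompactness.
- The converse half of Prokhorov's theorem is applied to the conditioned limit measures.

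The implication (ii) ⇒ (i) is obtained only through all three parts. The introduction of [1] asks whether it can be proved directly.

### What is new

1. **A shorter proof of Theorem 1.** Section 2 is the whole proof, and it needs none of the three parts above. It constructs only the limit, from one sequence of finite-valued random variables. A single inequality, used twice, shows both that this limit exists in $X$ and that the measures converge to its law. Tightness of $\mathcal L$ is a union bound.
2. **A direct proof of (ii) ⇒ (i).** Section 3 answers the question in [1] by writing down the compact set.
3. **A stronger theorem on curves.** Section 4 proves the second main result of [1] on every metric space.

Sections 3 and 4 are not needed for Theorem 1.

The individual devices are known. Nested intervals go back to Skorokhod [10]. They also appear in [1], as does the use of Fatou's lemma to place a random Cauchy sequence near a complete set. The Borel–Cantelli step is modelled on the proof that the Prokhorov metric is complete [6, Chapter 3, Section 1]. For a related approximation theorem on complete separable spaces, see [5, Theorem 2].

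## 2. Proof of Theorem 1

We use the portmanteau theorem [3, Theorem 2.1]: $\mu_n\to\mu$ if and only if $\limsup_n\mu_n(A)\le\mu(A)$ for every closed $A$. Also, for closed $A$, the function $\nu\mapsto\nu(A)=\inf_k\int(1-k\,d(x,A))^+\,d\nu$ is upper semicontinuous. Hence

$$\nu(A)\ge\liminf_n\mu_n(A)\qquad(\nu\in\mathcal L,\ A\text{ closed}).\tag{1}$$

Finally, *a Cauchy sequence whose distance to a complete set tends to zero converges*, because it is asymptotic to a Cauchy sequence in that set.

### (i) ⇒ (ii)

Take $C=K$, since compact sets are complete.

### (ii) ⇒ (iii)

We need only two consequences of (ii).

**(a)** For every $r>0$ there is a finite set $F$ with $\liminf_n\mu_n(F^r)\ge1-r$.

**(b)** For every $\varepsilon>0$ there is a complete set $C_\varepsilon$ with $\liminf_n\mu_n(C_\varepsilon^\delta)\ge1-\varepsilon$ for all $\delta>0$.

Here (b) is immediate. For (a), apply (ii) with $\varepsilon=r$ and $\delta=r/2$, and let $F$ be a finite $r/2$-net of $K$. Put $r_j=2^{-j}$ for $j\ge1$, and let $F_j$ be given by (a) with $r=r_j$.

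**Step 1: $\mathcal L$ is tight.** Given $\varepsilon$, choose $m$ with $r_m\le\varepsilon$. The set

$$K=C_\varepsilon\cap\bigcap_{j>m}F_j^{r_j}$$

is complete and totally bounded, hence compact. For $\nu\in\mathcal L$, (1) gives $\nu(F_j^{r_j})\ge1-r_j$ and $\nu(C_\varepsilon)=\lim_{\delta\downarrow0}\nu(C_\varepsilon^\delta)\ge1-\varepsilon$. Thus $\nu(K)\ge1-2\varepsilon$.

Since (a) and (b) pass to subsequences, it remains to find one convergent subsequence.

**Step 2: a random Cauchy sequence.** Let $q_j(x)$ be the point of $F_j$ nearest to $x$, with ties broken by a fixed order. The map $q_j$ is Borel, and

$$\limsup_n\mu_n\{x:d(x,q_j(x))>r_j\}\le r_j.\tag{2}$$

By a diagonal argument, pass to a subsequence along which

$$p(w)=\lim_n\mu_n\{(q_1,\dots,q_m)=w\}$$

exists for every $m$ and every word $w\in F_1\times\dots\times F_m$. The empty word has $p=1$, and $p(w)=\sum_{y\in F_{m+1}}p(wy)$. So we can cut $[0,1)$ successively into half-open intervals $I_w$ of length $p(w)$, with $I_w$ the disjoint union of the $I_{wy}$.

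Define $Y_m=y_m$ on $I_{y_1\dots y_m}$, and let $\mathbb P$ be Lebesgue measure on $[0,1)$. On the finite set $F_1\times\dots\times F_m$, the law of $(Y_1,\dots,Y_m)$ is the limit of the laws of $(q_1,\dots,q_m)$ under $\mu_n$. Hence (2) and the triangle inequality give

$$\mathbb P\big(d(Y_j,Y_{j+1})>2r_j\big)\le2r_j.$$

By Borel–Cantelli, $(Y_j)$ is almost surely Cauchy.

**Step 3: one inequality, used twice.** Let $A\subset X$ be nonempty. If $x\in A^{r_j}$ and $d(x,q_j(x))\le r_j$, then $d(q_j(x),A)\le2r_j$. So (2) gives

$$\limsup_n\mu_n(A^{r_j})\le\mathbb P\big(d(Y_j,A)\le2r_j\big)+r_j.$$

Let $j\to\infty$. By Fatou's lemma for events, the upper limit of the right side is at most the probability that $d(Y_j,A)\le2r_j$ infinitely often. For a Cauchy sequence, this event forces $d(Y_j,A)\to0$. Therefore

$$\inf_{\delta>0}\ \limsup_n\mu_n(A^\delta)\ \le\ \mathbb P\big(d(Y_j,A)\to0\big).\tag{3}$$

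First take $A=C_{1/k}$ for $k=2,3,\dots$. By (b), the left side of (3) is at least $1-1/k$. So almost surely the Cauchy sequence $(Y_j)$ approaches one of the complete sets $C_{1/k}$, and therefore converges to a point $Y\in X$. Discard the exceptional null set.

Now take any nonempty closed $A$. Then $\{d(Y_j,A)\to0\}=\{Y\in A\}$. Thus $Y$ is measurable, and (3) gives $\limsup_n\mu_n(A)\le\mathbb P(Y\in A)$. By the portmanteau theorem, the subsequence converges to the law of $Y$.

### (iii) ⇒ (i)

This is the usual argument, as in [1]. Choose a compact $K$ with $\nu(K)\ge1-\varepsilon$ for all $\nu\in\mathcal L$, and let $G\supset K$ be open. Take a subsequence along which $\mu_n(G)$ tends to its lower limit, and a cluster point $\nu$ of that subsequence. Then $\nu\in\mathcal L$. Applying (1) to this subsequence and to $X\setminus G$ gives

$$\liminf_n\mu_n(G)\ge\nu(G)\ge\nu(K)\ge1-\varepsilon.\qquad\blacksquare$$

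**Remark.** The theorem also holds if "precompact" means that $\{\mu_n\}$ has compact closure. The proof of (iii) ⇒ (i) used only cluster points. In the other direction, Steps 2 and 3 work unchanged with limits along any free ultrafilter on $\mathbb N$ in place of the diagonal subsequence, since the portmanteau theorem holds for nets [11, Theorem 1.3.4]. Embed $M_1(X)$ by integration in the compact space $\prod_{f\in C_b(X)}[-\|f\|_\infty,\|f\|_\infty]$. The closure of $\{\mu_n\}$ there is compact and consists of ultrafilter limits, so it lies in $M_1(X)$.

## 3. The direct implication

Call a decreasing sequence of sets $A_1\supset A_2\supset\cdots$ in a metric space a *funnel* if every sequence with $x_m\in A_m$ has a convergent subsequence. The following observation is a form of Kuratowski's intersection theorem [7].

**Lemma 2.** *If $(A_m)$ is a funnel, then $K=\bigcap_m\overline{A_m}$ is compact, and every open $G\supset K$ contains some $A_m$.*

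*Proof.* Given $y_m\in K$, choose $x_m\in A_m$ with $d(x_m,y_m)<1/m$. A subsequence of $(x_m)$ converges, hence so does the same subsequence of $(y_m)$. Since $K$ is closed, it is compact.

If $G$ contains no $A_m$, choose $x_m\in A_m\setminus G$. A subsequential limit lies in $K\setminus G$, which is impossible. ∎

**Direct proof of (ii) ⇒ (i).** Fix $\varepsilon>0$ and put $s_j=\varepsilon2^{-j}$. Take $C=C_\varepsilon$ from (b), and finite sets $E_j$ from (a) with $r=s_j$. Set

$$A_m=C^{1/m}\cap\bigcap_{j=1}^mE_j^{s_j}.\tag{4}$$

A union bound gives $\liminf_n\mu_n(A_m)\ge1-2\varepsilon$ for every $m$.

Suppose $x_m\in A_m$. For each $j$, all but finitely many $x_m$ lie in $E_j^{s_j}$. So the sequence is totally bounded and has a Cauchy subsequence. This subsequence approaches $C$, so it converges. Thus $(A_m)$ is a funnel. By Lemma 2, $K=\bigcap_mA_m$ is compact, and $\liminf_n\mu_n(G)\ge1-2\varepsilon$ for every open $G\supset K$. ∎

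The obstacle noted in [1] is that the compact sets for the errors $\varepsilon2^{-j}$ lie in different complete subspaces. In (4) they supply only total boundedness. Completeness comes from the single set $C$. Its neighbourhoods are nested, so its error $\varepsilon$ is paid only once.

## 4. Application to random curves

Let $\mathcal P$ be the space of continuous maps $\gamma:[0,1]\to X$, including constant maps, with distance

$$\inf_h\sup_td\big(\gamma(t),\eta(h(t))\big).$$

Here $h$ ranges over increasing homeomorphisms of $[0,1]$, and maps at distance zero are identified.

Let $\mathfrak P$ be the space of multisets of nonconstant curves having only finitely many members of diameter greater than $\delta$, for each $\delta>0$. The cost of a partial matching between two such collections is the supremum of the distances between matched curves and the half-diameters of unmatched curves. The distance between the collections is the infimum of the costs. (Full diameters are used in [1]. Halving them ensures the triangle inequality and does not change the topology.)

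Let $\mathbf P$ be either $\mathcal P$ or $\mathfrak P$. For closed $A\subset X$, let $\mathbf P(A)$ be the closed set of elements all of whose curves lie in $A$.

For $0<r<R$, let $N_{x,r,R}(\gamma)$ be the number of crossings of the annulus $\{y:r<d(x,y)<R\}$. Equivalently, it is the largest $k$ for which there are times $t_0<\dots<t_k$ at which $d(x,\gamma(t_i))$ is alternately at most $r$ and at least $R$, in either order. It is zero if there are no such times. For a collection, sum over its curves.

A set $M\subset M_1(\mathbf P)$ is *regular* if

$$\lim_{k\to\infty}\sup_{\mu\in M}\mu(N_{x,r,R}\ge k)=0\tag{5}$$

for all $x$ and all $0<r<R$. It is *weakly regular* if for all $x$ and $R>0$, (5) holds for some $r\in(0,R)$. It is *precompact* if every sequence in $M$ has a weakly convergent subsequence.

**Theorem 3.** *Let $X$ be any nonempty metric space and let $M\subset M_1(\mathbf P)$. Suppose that for every $\varepsilon>0$ there is a complete $C\subset X$ with the following property: for every $\delta>0$ there are a compact $K\subset C$ and a precompact $M_{\varepsilon,\delta}\subset M$ such that*

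$$\mu(\mathbf P(K^\delta))\ge1-\varepsilon\qquad(\mu\in M\setminus M_{\varepsilon,\delta}).\tag{6}$$

*Then regularity, weak regularity and precompactness of $M$ are equivalent.*

For locally path-connected $X$ this is [1, Theorem 1.4]. We combine Lemma 2 with the method of Aizenman and Burchard [2], which bounds the number of small arcs needed to make up a curve. Remark 3.8 of [1] applies that method to locally compact spaces and leaves open how to go further.

*Proof.* Each $N=N_{x,r,R}$ is finite, by uniform continuity and because only curves of diameter at least $R-r$ contribute.

The sets $\{N\ge k\}$ are closed. For uniformly convergent curves, take a subsequential limit of the alternating times. If $\Gamma_n\to\Gamma$ in $\mathfrak P$, the contributing curves of $\Gamma_n$ are eventually matched, at distances tending to zero, with distinct curves of $\Gamma$ of diameter at least $(R-r)/2$. There are finitely many of these, so $N(\Gamma_n)\le N(\Gamma)$ eventually.

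**Precompact implies regular.** We argue as in [1]. If (5) fails, there are $p>0$ and $\mu_n\in M$ with $\mu_n(N\ge n)\ge p$. By (1), a cluster point $\nu$ has $\nu(N\ge k)\ge p$ for all $k$. This contradicts the finiteness of $N$.

**Regular implies weakly regular** by definition.

**Weakly regular implies precompact.** Take a sequence $(\mu_n)$ in $M$. If infinitely many terms lie in one $M_{\varepsilon,\delta}$, there is a convergent subsequence. Otherwise each inequality (6) holds for all large $n$. By Theorem 1, it then suffices to prove asymptotic tightness.

Fix $\varepsilon>0$. Construct the funnel (4) in $X$, using (6) in place of (ii). Since $\mathbf P(A\cap B)=\mathbf P(A)\cap\mathbf P(B)$, the same union bound gives $\liminf_n\mu_n(\mathbf P(A_m))\ge1-2\varepsilon$. Lemma 2 gives a compact $K\subset X$ such that

$$\liminf_n\mu_n(\mathbf P(D))\ge1-2\varepsilon\quad\text{for every closed neighbourhood }D\text{ of }K.\tag{7}$$

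Adding a point if necessary, assume $K\ne\emptyset$.

For each $j$, cover $K$ by finitely many open balls $B(x,\rho)$, with $x\in K$ and $\rho<1/j$ chosen so that (5) holds for $N_{x,\rho,1/j}$. Let $D_j$ be the union of the corresponding closed balls, and $S_j$ the sum of the corresponding crossing numbers. Choose an integer $k_j\ge1$ with $\mu(S_j\ge k_j)\le\varepsilon2^{-j}$ for all $\mu\in M$. By (7), the decreasing sets

$$\mathcal A_m=\mathbf P(D_1\cap\dots\cap D_m)\cap\bigcap_{j=1}^m\{S_j<k_j\}$$

satisfy $\liminf_n\mu_n(\mathcal A_m)\ge1-3\varepsilon$. By Lemma 2, it remains to show that they form a funnel in $\mathbf P$.

A curve $\gamma$ in $D_j$ splits into at most $S_j(\gamma)+1$ arcs of diameter at most $2/j$. Indeed, choose one of the closed balls containing the current point, follow $\gamma$ until it first reaches distance $1/j$ from that ball's centre, and repeat. Each completed step contains a new crossing counted by $S_j$. Hence, for $j\le m$, every element of $\mathcal A_m$ has two properties:

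- **(A)** Each of its curves lies in $K^{1/m}$ and splits into $k_j$ arcs of diameter at most $2/j$, after subdividing if necessary.
- **(B)** Fewer than $k_j$ of its curves have diameter greater than $2/j$.

*Single curves.* Let each $\gamma_m$ satisfy (A) for all $j\le m$. For $j\le m$, let $h_{m,j}$ be an increasing homeomorphism of $[0,1]$ taking the parameter intervals of the $k_j$ arcs to intervals of length $1/k_j$. For $j>m$, let it be the identity. Then $h_m=\sum_{j\ge1}2^{-j}h_{m,j}$ is an increasing homeomorphism of $[0,1]$.

If $j\le m$ and $|h_m(s)-h_m(t)|<2^{-j}/k_j$, then $|h_{m,j}(s)-h_{m,j}(t)|<1/k_j$. So $s$ and $t$ belong to the same or adjacent arcs, and $d(\gamma_m(s),\gamma_m(t))\le4/j$. For each $j$ this leaves out only finitely many $m$, so the maps $\gamma_m\circ h_m^{-1}$ are equicontinuous. They take values in $K\cup\bigcup_m\gamma_m([0,1])$, which is compact because $\gamma_m$ lies in $K^{1/m}$. By the Arzelà–Ascoli theorem, $\{\gamma_m\}$ is relatively compact in $\mathcal P$.

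*Collections.* Let $\Gamma_m\in\mathcal A_m$. List its curves as $\gamma_m^1,\gamma_m^2,\dots$ in order of nonincreasing diameter, padding a finite list with constant curves in $K$. By the single-curve case and a diagonal argument, along a subsequence $\gamma_m^i\to\gamma^i$ for every $i$.

By (B), both $\gamma_m^i$ and $\gamma^i$ have diameter at most $2/j$ when $i\ge k_j$ and $m\ge j$. So the nonconstant $\gamma^i$ form an element $\Gamma\in\mathfrak P$. For large $m$, match $\gamma_m^i$ with $\gamma^i$ whenever $i<k_j$ and $\gamma^i$ is nonconstant. For the other $i<k_j$, the diameter of $\gamma_m^i$ tends to zero. Thus the upper limit of the distance from $\Gamma_m$ to $\Gamma$ is at most $2/j$ for every $j$. Hence $\Gamma_m\to\Gamma$ along the subsequence, and $(\mathcal A_m)$ is a funnel. ∎
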